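\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\LH}{{\sf H}}
\newcommand{\LV}{{\sf V}}
\newcommand{\prodl}{(\LH\times\LV)^{\sf e}}
\newcommand{\comm}{[\LH,\LV]^{\sf e}}
\newcommand{\calc}{{\sf E}(\LH,\LV)}
\newcommand{\hd}{\lozenge}
\newcommand{\hb}{\square}
\newcommand{\vd}{\blacklozenge}
\newcommand{\vb}{\blacksquare}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\zero}{\mathrm{zero}}
\newcommand{\First}{\textup{(First)}}
\newcommand{\Last}{\textup{(Last)}}

\title{Calculi for Expanding Products of Transitive Modal Logics}
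\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expanding products $\prodl$ in which each component is one of $\sf K4$, $\sf S4$, $\sf GL$, $\sf Grz$ or their linear versions.
Gabelaia, Kurucz, Wolter and Zakharyaschev asked when an expanding product is axiomatized by the expanding commutator.
We answer this for all 64 pairs: it is so exactly when $\LH$ is $\sf K4$ or $\sf S4$, or $\LH$ is $\sf GL$ and $\LV$ is Noetherian.
For twenty of the other pairs we give a sound and complete calculus, and for sixteen more we show that the product is not recursively enumerable.
In particular, when $\LH$ is linear, the product is recursively axiomatizable if and only if both components are Noetherian or neither is.
\end{abstract}

\section{Introduction}

Products of transitive modal logics describe relational structures that change over time, but they are as a rule undecidable \cite{GKWZ05}.
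One remedy is to let the structure grow \cite{KZ03}.
In the \emph{expanding product} $\prodl$, time is a frame for $\LH$, each moment carries a frame for $\LV$, and later frames extend earlier ones.
Gabelaia et al.~\cite{GKWZ06} showed that this often restores decidability, for instance when time is finite.
Their arguments are semantic and yield no calculus.
There is a natural candidate, the \emph{expanding commutator} $\comm$, and they left open for which pairs it is complete, in particular when a component is Noetherian, like $\sf GL$ or $\sf Grz$.

The commutator has long been known to be complete when both components are among $\sf K4$ and $\sf S4$ \cite{mdml}.
The closest work to ours is that of Chopoghloo, Fern\'andez-Duque, Joosten and Santiago-Fern\'andez \cite{CFJS}, who recently gave a partial answer centred on $\LV={\sf GL}$.
They prove completeness for $\LH\in\{{\sf K4},{\sf GL}\}$, and incompleteness for a family of pairs that includes $\LH={\sf Grz}$ and every $\LH$ between $\sf K4.3$ and $\sf Grz.3$.

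Table~\ref{table} shows our results.
They decide the completeness of the commutator for all 64 pairs, and give a complete calculus for 40 of them, where to our knowledge six had one before.
They also show that some of the known incompleteness cannot be repaired: $({\sf K4.3}\times{\sf GL})^{\sf e}$, for example, has no recursive axiomatization at all.
For the eight pairs marked `incomplete' we refute the commutator but do not offer a replacement.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & $\LV$: $\sf K4$, $\sf S4$, $\sf K4.3$, $\sf S4.3$ & $\LV$: $\sf GL$, $\sf Grz$, $\sf GL.3$, $\sf Grz.3$\\
\midrule
$\LH$: $\sf K4$, $\sf S4$ & complete & complete\\
$\LH$: $\sf GL$ & incomplete & complete\\
$\LH$: $\sf Grz$ & incomplete & add \Last\\
$\LH$: $\sf K4.3$, $\sf S4.3$ & add \First & not r.e.\\
$\LH$: $\sf GL.3$ & not r.e. & add \First\\
$\LH$: $\sf Grz.3$ & not r.e. & add \First{} and \Last\\
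\bottomrule
\end{tabular}
\caption{The status of the commutator. `Add' means that it is incomplete and becomes complete with the named schemes of Definition~\ref{defCalc}. `Not r.e.' means that the product is not recursively enumerable.}\label{table}
\end{table}

Our method comes from the completeness proof for G\"odel temporal logic by Aguilera, Di\'eguez, Fern\'andez-Duque and McLean \cite{ADFM}, which has roots in dynamic topological logic \cite{FD12}.
From the canonical model one extracts a non-deterministic \emph{quasimodel}, and describes its states by \emph{characteristic formulas}.
A finite disjunction of these formulas is shown to be a provable invariant, and an induction axiom is applied to it.
For us the states are finite labelled trees.
There are infinitely many, and Kruskal's theorem is what keeps the disjunction finite.
Characteristic formulas were already combined with Kruskal's theorem and L\"ob's axiom in \cite{CFJS}, for $({\sf GL}\times{\sf GL})^{\sf e}$.
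We add two axiom schemes, which take care of linear time and of reflexive Noetherian time, and an unwinding for states that need not contain their own witnesses.

The non-axiomatizability proof encodes unreliable counter machines.
Unreliable machines were connected with expanding domains in \cite{KWZ05,GKWZ06,HK15}, and the use of a budget to detect their errors follows Mayr \cite{Mayr}.
The new point is that a mismatch between the two components lets us force a computation that has an end but no beginning.

\section{Syntax and semantics}

Formulas are built from propositional variables using $\neg$, $\wedge$, a horizontal (temporal) diamond $\hd$ and a vertical diamond $\vd$.
The dual boxes are $\hb$ and $\vb$.
We put $\hd^+\varphi=\varphi\vee\hd\varphi$ and $\hb^+\varphi=\varphi\wedge\hb\varphi$, and similarly for $\vd^+$ and $\vb^+$.

The logic $\sf K4$ has the axiom $\hd\hd p\to\hd p$, and $\sf S4$ adds $p\to\hd p$.
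The logic $\sf GL$ adds $\hd p\to\hd(p\wedge\neg\hd p)$ to $\sf K4$, and $\sf Grz$ adds $p\to\hd(p\wedge\hb(\hd p\to p))$ to $\sf S4$.
The suffix $\sf .3$ indicates the further axiom
\[\hd p\wedge\hd q\to\hd(p\wedge\hd^+q)\vee\hd(q\wedge\hd^+p).\]
Throughout, $\LH$ and $\LV$ range over these eight logics.
Such a logic is \define{reflexive} if it contains $\sf S4$, \define{linear} if it contains $\sf K4.3$, and \define{Noetherian} if it contains $\sf GL$ or $\sf Grz$.

Their frames are well known \cite{CZ}.
All are transitive, and those of reflexive logics are reflexive.
Frames of linear logics are \define{weakly connected}: any two distinct successors of a point are related in at least one direction.
Frames of Noetherian logics are \define{Noetherian}: there is no infinite sequence $x_0\mathrel Rx_1\mathrel R\cdots$ with $x_k\neq x_{k+1}$ for all $k$.
Frames of $\sf GL$ and $\sf GL.3$ are moreover irreflexive.
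These conditions are also sufficient.

\begin{defn}[expanding products]
An \define{$(\LH,\LV)$-frame} consists of an $\LH$-frame $(T,R)$ of \define{moments} and, for each $t\in T$, a $\LV$-frame $(D_t,S_t)$ of \define{elements}, such that $t\mathrel Rt'$ implies $D_t\subseteq D_{t'}$ and $S_t=S_{t'}\cap(D_t\times D_t)$.
A model assigns to each variable a set of pairs $(t,x)$ with $x\in D_t$.
The modal clauses are
\begin{align*}
(t,x)\models\hd\varphi&\iff(t',x)\models\varphi\text{ for some $t'$ with }t\mathrel Rt',\\
(t,x)\models\vd\varphi&\iff(t,y)\models\varphi\text{ for some $y$ with }x\mathrel{S_t}y.
\end{align*}
The logic $\prodl$ is the set of formulas valid on all $(\LH,\LV)$-frames.
\end{defn}

We also view these models as ordinary Kripke models with a horizontal and a vertical relation on the pairs $(t,x)$.
The order type of the negative integers is denoted $\omega^*$.

\section{The calculus}

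The \define{expanding commutator} $\comm$ is the least normal bimodal logic containing the axioms of $\LH$ for $\hd$, those of $\LV$ for $\vd$, and
\[\vd\hd p\to\hd\vd p\quad\text{(LC)},\qquad\qquad\vd\hb p\to\hb\vd p\quad\text{(CR)}.\]

Our additional axioms speak about several elements at once.
A \define{tree} is a finite strict partial order $(N,<)$ with a least node, the root, in which the predecessors of each node form a chain.
Given a formula $\gamma_u$ for each node $u$, define
\[\chi_u=\gamma_u\wedge\bigwedge\{\vd\chi_v\mid v\text{ is a child of }u\},\]
and write $\chi(u\mapsto\gamma_u)$ for the formula obtained at the root.
In a Kripke model with a transitive vertical relation $R_v$, this formula holds at $w$ if and only if it has a \define{match} at $w$.
By this we mean a map $h$ on $N$ that sends the root to $w$, such that $h(u)\models\gamma_u$ for all $u$, and $h(u)\mathrel{R_v}h(u')$ whenever $u<u'$.

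Let $\hd^\bullet\psi$ be $\neg\psi\wedge\hd\psi$ if $\LH$ is reflexive, and $\hd\psi$ otherwise.
Define $\vd^\bullet\psi$ in the same way from $\LV$.

\begin{defn}
An \define{agenda} $\sigma$ consists of a tree $N$, a formula $\alpha_u$ for each $u\in N$, and a finite nonempty set $P$ of pairs $(u,\psi)$, where $u\in N$ and $\psi$ is a formula.
It is \define{admissible} if $\LH$ is linear or $|P|=1$.
We put
\begin{align*}
\pre(\sigma)&=\chi\Big(u\mapsto\hb\alpha_u\wedge\bigwedge_{(u,\psi)\in P}\hd^\bullet\psi\Big),\\
\post(\sigma)&=\bigvee_{(v,\theta)\in P}\chi\Big(u\mapsto\alpha_u\wedge\theta^v_u\wedge\bigwedge_{(u,\psi)\in P}\hd^+\psi\Big),
\end{align*}
where $\theta^v_u$ is $\theta$ if $u=v$, and $\top$ otherwise.
\end{defn}

Thus $\pre(\sigma)$ announces some future events, and $\post(\sigma)$ says that one of them is happening and none has been missed.

\begin{defn}\label{defCalc}
The logic $\calc$ is the least normal extension of $\comm$ containing the following formulas.
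\begin{description}
\item[\First] If $\LH$ is linear: $\pre(\sigma)\to\hd\post(\sigma)$, for every agenda $\sigma$.
\item[\Last] If $\LH$ is $\sf Grz$ or $\sf Grz.3$: for all admissible agendas $\sigma_1,\dots,\sigma_n$,
\[\bigvee_i\pre(\sigma_i)\to\hd\Big(\bigvee_i\post(\sigma_i)\wedge\neg\bigvee_i\pre(\sigma_i)\Big).\]
\end{description}
We write $\vdash$ for derivability in $\calc$.
\end{defn}

Note that $\calc$ is just $\comm$ when $\LH$ is $\sf K4$, $\sf S4$ or $\sf GL$.

\begin{prop}\label{propSound}
$\calc\subseteq\prodl$.
\end{prop}

\begin{proof}
The commutator axioms are immediate from the definitions.
Let $\sigma$ be admissible and suppose that $\pre(\sigma)$ has a match $u\mapsto(t,x_u)$ at $(t,x)$.
For each $(u,\psi)\in P$, choose a successor $t_{u,\psi}$ of $t$ at which $x_u$ satisfies $\psi$.
One of these moments, say $t'=t_{v,\theta}$, equals or $R$-precedes each of the others.
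This is trivial if $|P|=1$, and otherwise follows from weak connectedness and transitivity.
Then $u\mapsto(t',x_u)$ is a match for the $(v,\theta)$-disjunct of $\post(\sigma)$, which proves \First.

If $\LH$ is reflexive, then $\theta$ fails at $(t,x_v)$, so $t'\neq t$.
Hence, if an instance of \Last{} failed at $(t,x)$, we could repeat this step forever, each time reaching a different moment where some $\post(\sigma_i)$, and so some $\pre(\sigma_j)$, holds of $x$.
This is impossible in Noetherian time.
\end{proof}

\begin{lem}\label{lemFirst}
If $\sigma$ is admissible, then $\vdash\pre(\sigma)\to\hd\post(\sigma)$.
\end{lem}

\begin{proof}
We may assume that $P=\{(v,\theta)\}$, since otherwise this is an axiom.
An induction on trees using (CR) gives
\begin{equation}\label{eqBox}
\vdash\chi(u\mapsto\hb\alpha_u)\to\hb\chi(u\mapsto\alpha_u).
\end{equation}
We proceed by induction on the height of $v$, using $\hb\alpha\wedge\hd\beta\to\hd(\alpha\wedge\beta)$.
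If $v$ is the root, the claim follows from \eqref{eqBox}.
Otherwise let $\sigma'$ be the restriction of $\sigma$ to the immediate subtree containing $v$.
The induction hypothesis and (LC) give $\vdash\vd\pre(\sigma')\to\hd\vd\post(\sigma')$.
By \eqref{eqBox} and (CR), each other conjunct of $\pre(\sigma)$ implies $\hb$ applied to the corresponding conjunct of $\post(\sigma)$.
\end{proof}

\section{Labelled frames and quasimodels}

Fix a finite set $\Sigma$ of formulas closed under subformulas.
For $\Phi,\Psi\subseteq\Sigma$, write $\Phi\prec\Psi$ if $\hd\psi\in\Sigma\setminus\Phi$ always implies $\psi\notin\Psi$ and $\hd\psi\notin\Psi$.
This relation is transitive.
A \define{type} is a set $\Phi\subseteq\Sigma$ that respects the truth tables of $\neg$ and $\wedge$ within $\Sigma$ and, if $\LH$ is reflexive, satisfies $\Phi\prec\Phi$.

\begin{defn}
A \define{labelled space} is a nonempty strict partial order $(N,<)$, linear if $\LV$ is linear, with a type $\ell(u)$ for each $u\in N$, subject to the following condition.
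Let $\lhd$ be $\leq$ if $\LV$ is reflexive, and $<$ otherwise.
Then $u\lhd v$, $\psi\in\ell(v)$ and $\vd\psi\in\Sigma$ must imply $\vd\psi\in\ell(u)$.

A \define{witness} for $\vd\psi\in\ell(u)$ is a node $v$ with $u\lhd v$ and $\psi\in\ell(v)$.
The space is \define{saturated} if all such witnesses exist.
A \define{demand} is a pair $(u,\psi)$ with $\hd\psi\in\ell(u)$ and, if $\LH$ is reflexive, $\psi\notin\ell(u)$.
\end{defn}

\begin{defn}
A \define{labelled frame} is a strict partial order $(T,<)$, linear if $\LH$ is linear, with a labelled space $(D_t,<_t,\ell_t)$ for each $t\in T$.
We require that $T$ have a least moment and that, for $t<t'$, the order $(D_t,<_t)$ be an induced suborder of $(D_{t'},<_{t'})$ with $\ell_t(x)\prec\ell_{t'}(x)$ for all $x\in D_t$.

It is \define{fulfilled} if all its spaces are saturated and, for each demand $(x,\psi)$ at a moment $t$, there is $t'>t$ with $\psi\in\ell_{t'}(x)$.
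\end{defn}

A fulfilled labelled frame gives a model: take the reflexive closure in each dimension whose logic is reflexive, and read the valuation off the labels.
By induction on $\psi\in\Sigma$, we have $(t,x)\models\psi$ if and only if $\psi\in\ell_t(x)$.
For each diamond, one direction is fulfilment and the other is the condition on $\prec$ or $\lhd$.
The underlying frame is an $(\LH,\LV)$-frame provided that $T$ is finite when $\LH$ is Noetherian and each $D_t$ is finite when $\LV$ is Noetherian.

\begin{defn}
A \define{state} is a labelled space whose order is a tree.
A state $B$ \define{extends} a state $A$ if $A$ is an induced labelled substructure of $B$ with the same root.

A set $P$ of demands of $A=(N,<,\ell)$ is \define{admissible} if it is nonempty and, unless $\LH$ is linear, a singleton.
A \define{$P$-successor} of $A$ is a state $(N,<,\ell')$ on the same tree such that
\begin{itemize}
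\item $\ell(u)\prec\ell'(u)$ for all $u\in N$,
\item $\psi\in\ell'(u)$ or $\hd\psi\in\ell'(u)$ for every $(u,\psi)\in P$, and
\item $\psi\in\ell'(u)$ for some $(u,\psi)\in P$.
\end{itemize}
A \define{quasimodel} is a set $\mathcal Q$ of states such that, for every $A\in\mathcal Q$:
\begin{enumerate}[label=(Q\arabic*)]
\item each $\vd\psi\in\ell(u)$ has a witness in some extension of $A$ in $\mathcal Q$, and if $\LV$ is Noetherian then $A$ has a saturated extension in $\mathcal Q$;
\item $A$ has a $P$-successor in $\mathcal Q$ for each admissible $P$.
\end{enumerate}
It \define{satisfies} $\varphi$ if $\varphi$ belongs to the root label of one of its states.
\end{defn}

We now unwind quasimodels into models, starting with the easy case.

\begin{prop}\label{propUnwindOne}
Let $\LH\in\{{\sf K4},{\sf S4}\}$ and let $\LV$ be Noetherian.
If a quasimodel $\mathcal Q$ satisfies $\varphi$, then $\varphi$ is satisfiable on an $(\LH,\LV)$-frame.
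\end{prop}

\begin{proof}
Give the least moment a saturated state of $\mathcal Q$ with $\varphi$ at its root.
Recursively, for each moment and each of its demands $(u,\psi)$, add a child moment carrying a saturated extension of a $\{(u,\psi)\}$-successor, both chosen in $\mathcal Q$.
Order the moments by ancestry.
The result is a fulfilled labelled frame with finite spaces.
\end{proof}

In linear time there is a difficulty.
Condition (Q2) does not let us choose which demand is met, and new witnesses bring new demands, so an old demand might be postponed forever.
We avoid this by bounding the number of generations of witnesses and then removing the bound by compactness.

\begin{prop}\label{propUnwindTwo}
Let neither $\LH$ nor $\LV$ be Noetherian.
If a quasimodel $\mathcal Q$ satisfies $\varphi$, then $\varphi$ is satisfiable on an $(\LH,\LV)$-frame.
\end{prop}

\begin{proof}
An \emph{$n$-approximation} is a labelled frame together with natural numbers $d(t)$ for $t\in T$ and $d_t(x)$ for $x\in D_t$, called depths, that satisfy the following, where $|t,x|=\max\{d(t),d_t(x)\}$.
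\begin{enumerate}[label=(A\arabic*)]
\item At the least moment $t_0$ there is $x_0$ with $\varphi\in\ell_{t_0}(x_0)$ and $|t_0,x_0|=0$.
\item If $t<t'$ and $x\in D_t$, then $d_{t'}(x)\leq d_t(x)$.
\item If $|t,x|\leq k<n$, each $\vd\psi\in\ell_t(x)$ has a witness $y$ with $d_t(y)\leq k+1$.
\item If $|t,x|\leq k<n$ and $(x,\psi)$ is a demand at $t$, then $\psi\in\ell_{t'}(x)$ for some $t'>t$ with $d(t')\leq k+1$.
\end{enumerate}

Fix $n$.
Suppose that a moment $t$ has been given a depth, a state in $\mathcal Q$, and provisional depths for its nodes.
We \emph{open} $t$ in rounds $k=d(t),\dots,n-1$.
In round $k$, for each node $x$ with $|t,x|=k$ and each $\vd\psi\in\ell_t(x)$, use (Q1) to extend the state so that it has a witness $y$.
Set $d_t(y)=k+1$ if $y$ is new or had greater depth.
Round $k$ does not change which nodes have $|t,x|=j$ for any $j\leq k$.
So each round is finite, and at the end (A3) holds at $t$.
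We then issue a \emph{task} $(x,\psi,k)$ of depth $k$ for each demand $(x,\psi)$ with $k=|t,x|<n$.
All these tasks have depth at least $d(t)$.

Begin with a state that has $\varphi$ at its root, give it to $t_0$, set all depths to $0$, and open $t_0$.
Every later moment will inherit its provisional depths from the moment immediately before it, which ensures (A2).

Suppose that $\LH$ is not linear.
For each task $(x,\psi,k)$ issued at a moment $t$, create and open a child of $t$ of depth $k+1$, starting from a $\{(x,\psi)\}$-successor in $\mathcal Q$.
Depths increase along branches and are at most $n$, so the process stops, and (A4) holds.

Suppose that $\LH$ is linear.
We keep a pool of outstanding tasks, each of which comes from a demand of the latest state.
While the pool is nonempty, let $P$ be the set of these demands and take a $P$-successor $(N,<,\ell')\in\mathcal Q$ of the latest state.
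Remove from the pool all tasks $(x,\psi,k)$ with $\psi\in\ell'(x)$.
There is at least one, and we let $k_0$ be the least of their depths.
The tasks that remain come from demands of the successor.
Give the successor to a new last moment of depth $k_0+1$, open that moment, and add its tasks to the pool.
This step lowers the number of tasks of depth $k_0$ and adds only tasks of greater depth.
The vector counting the tasks of depths $0,\dots,n-1$ therefore decreases lexicographically, and the pool is eventually empty.
A task of depth $k$ is removed at a moment of depth at most $k+1$, so (A4) holds.

Thus $n$-approximations exist for all $n$.
Labelled frames are first-order definable in a language with sorts for moments and elements.
Add predicates $M_k(t)$ for `$d(t)\leq k$' and $E_k(t,x)$ for `$x\in D_t$ and $d_t(x)\leq k$'.
Consider the theory saying that these predicates increase with $k$, that $E_k(t,x)$ implies $x\in D_t$ and persists to later moments, that (A1) holds, and that (A3) and (A4) hold for each $k\in\mathbb N$.
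Every finite part is true in some approximation, so the theory has a model.
Keep only the moments satisfying some $M_k$ and, at each such moment $t$, only the elements satisfying some $E_k(t,\cdot)$.
What remains is a fulfilled labelled frame with $\varphi\in\ell_{t_0}(x_0)$.
\end{proof}

\section{Characteristic formulas and the canonical quasimodel}

Let $\mathfrak C$ be the canonical model of $\calc$, whose points are the maximal consistent sets.
Its vertical relation $R_v$ is transitive, is reflexive if $\LV$ is reflexive, and is weakly connected if $\LV$ is linear, because the corresponding axioms are canonical \cite{CZ}.

\begin{defn}
The \define{characteristic formula} of a state $A=(N,<,\ell)$ is
\[\chi(A)=\chi\Big(u\mapsto\bigwedge_{\psi\in\ell(u)}\psi\wedge\bigwedge_{\psi\in\Sigma\setminus\ell(u)}\neg\psi\Big).\]
A \define{placement} of $A$ at $w\in\mathfrak C$ is a match for $\chi(A)$ at $w$.
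\end{defn}

So $\chi(A)\in w$ if and only if $A$ has a placement at $w$.
Conversely, let $N$ be a tree, which is a chain if $\LV$ is linear, and let $h\colon N\to\mathfrak C$ send $<$ into $R_v$.
Then $\ell(u)=h(u)\cap\Sigma$ defines a state of which $h$ is a placement.

\begin{lem}\label{lemInsert}
Let $h$ be a placement of $A$ and let $h(u)\mathrel{R_v}w'$.
Then $A$ and $h$ can be extended, by at most one node, so that $h(v)=w'$ for some $v>u$.
\end{lem}

\begin{proof}
If $\LV$ is not linear, add a new child of $u$.
Suppose that $\LV$ is linear and that no $v>u$ is already mapped to $w'$.
Let $m\geq u$ be the greatest node with $h(m)\mathrel{R_v}w'$.
By transitivity, $h(n)\mathrel{R_v}w'$ for all $n\leq m$.
For $n>m$, the points $h(n)$ and $w'$ are distinct successors of $h(u)$, so weak connectedness and the choice of $m$ give $w'\mathrel{R_v}h(n)$.
Insert the new node immediately above $m$.
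\end{proof}

\begin{lem}\label{lemSaturate}
If $\LV$ is Noetherian and $\chi(A)\in w$, then $\chi(B)\in w$ for some saturated extension $B$ of $A$.
\end{lem}

\begin{proof}
The L\"ob or Grzegorczyk axiom, with transitivity, gives
\[\vdash\vd\psi\to\vd(\psi\wedge\neg\vd^+\vd^\bullet\psi).\]
Define the rank of a point of $\mathfrak C$ as the number of $\vd\psi\in\Sigma$ for which the point contains $\vd^+\vd^\bullet\psi$.
Rank does not increase along $R_v$.

Let $h$ place $A$ at $w$, and suppose that $\vd\psi\in\ell(u)$ has no witness.
Then $\vd^\bullet\psi\in h(u)$, so the displayed formula provides an $R_v$-successor of $h(u)$ that contains $\psi$ and has smaller rank.
Add it using Lemma~\ref{lemInsert}, and repeat.
Each node causes at most $|\Sigma|$ nodes to be added, all of smaller rank, so the process terminates.
\end{proof}

Given a state $A=(N,<,\ell)$ and an admissible set $P$ of its demands, let $\sigma(A,P)$ be the admissible agenda consisting of $N$, $P$ and
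\[\alpha_u=\bigwedge\{\neg\psi\wedge\neg\hd\psi\mid\hd\psi\in\Sigma\setminus\ell(u)\}.\]

\begin{lem}\label{lemStep}
Let $\sigma=\sigma(A,P)$.
\begin{enumerate}
\item $\vdash\chi(A)\to\pre(\sigma)$.
\item If $\post(\sigma)\in w$, then $\chi(A')\in w$ for some $P$-successor $A'$ of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
By transitivity, $\vdash\neg\hd\psi\to\hb(\neg\psi\wedge\neg\hd\psi)$.
Hence every placement of $A$ is a match for $\pre(\sigma)$, which proves the first item.
For the second, take a match $h$ at $w$ for a disjunct of $\post(\sigma)$, and label each $u$ by $h(u)\cap\Sigma$.
The conjuncts $\alpha_u$, $\hd^+\psi$ and $\theta^v_u$ give, in this order, the three conditions on a $P$-successor.
\end{proof}

\begin{prop}\label{propCanon}
The states with consistent characteristic formula form a quasimodel, which satisfies every consistent $\varphi\in\Sigma$.
\end{prop}

\begin{proof}
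Condition (Q1) follows from Lemmas~\ref{lemInsert} and~\ref{lemSaturate}.
If $\chi(A)$ is consistent and $P$ is admissible, then $\post(\sigma(A,P))$ is consistent by Lemmas~\ref{lemStep}(1) and~\ref{lemFirst}, and Lemma~\ref{lemStep}(2) gives (Q2).
Finally, if $\varphi\in w$, the one-node state labelled $w\cap\Sigma$ has a placement at $w$.
\end{proof}

\section{Completeness}

When time is Noetherian we must also show that the unwinding can be made to stop.
We use Kruskal's theorem \cite{Kruskal} in the following form: any set $\mathcal U$ of trees labelled from a fixed finite set has a finite subset $\mathcal B$ such that every member of $\mathcal U$ has an induced labelled substructure isomorphic to a member of $\mathcal B$.
By giving roots special labels, we may assume that the substructure contains the root.

Call a state \define{realizable} if it is an induced labelled substructure of the space at the least moment of some finite fulfilled labelled frame.
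If an extension of $A$ is realizable, then so is $A$.

\begin{lem}\label{lemStuck}
A saturated state $A$ that is not realizable has an admissible set $P$ of demands such that no $P$-successor of $A$ is realizable.
\end{lem}

\begin{proof}
Suppose not.
The state $A$ has a demand, for otherwise a single moment would realize it.
If $\LH$ is not linear, choose for each demand a finite frame realizing a successor for that demand, with disjoint sets of moments.
If $\LH$ is linear, choose one finite frame realizing a $P$-successor, where $P$ is the set of all demands.
In both cases, add a new least moment carrying $A$.
This is a labelled frame because $\prec$ is transitive.
Each demand of $A$ is met at the least moment of a chosen frame, or is still a demand there and is met later.
So $A$ is realizable, a contradiction.
\end{proof}

\begin{prop}\label{propInduction}
If $\LH$ and $\LV$ are Noetherian, every state with consistent characteristic formula is realizable.
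\end{prop}

\begin{proof}
Apply Kruskal's theorem to the saturated states that are not realizable, obtaining a finite set $\mathcal B$, and put $\beta=\bigvee_{B\in\mathcal B}\chi(B)$.
We first observe that
\begin{equation}\label{eqBeta}
\vdash\chi(A)\to\beta\quad\text{for every state $A$ that is not realizable.}
\end{equation}
Indeed, if $\chi(A)\in w$, Lemma~\ref{lemSaturate} places a saturated extension of $A$ at $w$.
This extension is not realizable, so it extends a copy of some $B\in\mathcal B$.
Restricting the placement gives $\chi(B)\in w$.

It now suffices to prove $\vdash\neg\beta$, and we may assume $\mathcal B\neq\varnothing$.
For $B\in\mathcal B$, take $P_B$ from Lemma~\ref{lemStuck} and let $\sigma_B=\sigma(B,P_B)$.
Lemma~\ref{lemStep} and \eqref{eqBeta} give
\[\vdash\beta\to\bigvee_{B\in\mathcal B}\pre(\sigma_B)\qquad\text{and}\qquad\vdash\bigvee_{B\in\mathcal B}\post(\sigma_B)\to\beta.\]
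If $\LH$ contains $\sf GL$, Lemma~\ref{lemFirst} yields $\vdash\beta\to\hd\beta$.
L\"ob's axiom then gives $\vdash\neg\hd\beta$, and so $\vdash\neg\beta$.
If $\LH$ contains $\sf Grz$, the two implications refute the consequent of \Last{} for the agendas $\sigma_B$.
Hence $\vdash\neg\bigvee_B\pre(\sigma_B)$, and again $\vdash\neg\beta$.
\end{proof}

\begin{theorem}\label{theoComplete}
Suppose that $\LH\in\{{\sf K4},{\sf S4}\}$, or that both or neither of $\LH$ and $\LV$ are Noetherian.
Then $\calc=\prodl$.
\end{theorem}

\begin{proof}
By Proposition~\ref{propSound}, it is enough to satisfy each consistent formula $\varphi$ on an $(\LH,\LV)$-frame.
Take for $\Sigma$ the subformulas of $\varphi$ and apply Proposition~\ref{propCanon}.
Then use Proposition~\ref{propUnwindTwo} if neither logic is Noetherian, Proposition~\ref{propInduction} if both are, and Proposition~\ref{propUnwindOne} in the remaining case.
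\end{proof}

\section{Incomplete commutators}

If all substitution instances of the axioms of $\comm$ are true throughout a Kripke model, then so are all its theorems.
We apply this to three models.
Some cases of the first two propositions are due to \cite{CFJS}; the models below work for all eight choices of $\LV$.

\begin{prop}\label{propIncLin}
If $\LH$ is linear, then $\comm\neq\prodl$.
\end{prop}

\begin{proof}
By considering the earlier of two events, we see that $\prodl$ contains
\begin{equation}\label{eqTwo}
\vd\hd p\wedge\vd\hd q\to\hd\big((\vd p\wedge\vd\hd^+q)\vee(\vd q\wedge\vd\hd^+p)\big).
\end{equation}
Let time be $0<1<2$ followed by a copy of $\omega^*$.
Let the elements be $o<x<y<z$ followed by a copy of $\omega^*$.
All elements are always present, except that $y\notin D_0$.
Make $p$ true only at $(0,x)$, $q$ only at $(1,y)$, and other variables nowhere.
To this Kripke model add three points $o',x',y'$, vertically ordered in this way, and let each $u'$ horizontally precede all existing points $(t,u)$.
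Take reflexive closures where the logics require it.

Both relations are disjoint unions of Noetherian chains, so the axioms of $\LH$ and $\LV$ are valid.
So is (LC), since $(t,u)$ exists whenever $(t,v)$ does and $u\leq v\leq y$.
An instance $\vd\hb\psi\to\hb\vd\psi$ of (CR) could fail only if $y'\models\hb\psi$ while $\vd\psi$ fails at $(0,o)$ or $(0,x)$.
In that case $\psi$ would be true at $(2,y)$ and false at $(0,z)$.

However, each of these two points generates a full product of chains on which all variables are false.
There, by induction, the truth of a formula of modal depth $d$ at $(t,u)$ depends only on the number of moments after $t$ and the number of elements above $u$, each truncated at $d$.
These numbers are infinite for both points, so the points satisfy the same formulas.
Thus all theorems of $\comm$ are true in the model, while \eqref{eqTwo} fails at $o'$.
\end{proof}

\begin{prop}\label{propIncGrz}
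If $\LH={\sf Grz}$, then $\comm\neq\prodl$.
\end{prop}

\begin{proof}
The formula $\hb\vd(\neg p\wedge\hd p)$ gives every future moment a proper successor, so it is unsatisfiable on $(\LH,\LV)$-frames.
Take time $(\omega,\leq)$, and let $D_t=\{0,\dots,t+1\}$ with its strict or reflexive order, as $\LV$ requires.
Let $p$ hold at $(t,u)$ when $u\leq t$, and other variables nowhere.
Our formula holds at $(0,0)$.

The frame is an $({\sf S4},\LV)$-frame, so only the horizontal Grzegorczyk axiom needs checking.
For each $\psi$ and $u$, the set of $t$ with $(t,u)\models\psi$ is first-order definable in $(\omega,<)$, and is therefore finite or cofinite.
If it is nonempty, then $\psi\wedge\hb(\hd\psi\to\psi)$ holds of $u$ at its last member in the first case, and at all large moments in the second.
\end{proof}

The third model exploits the fact that a formula can force an infinite chain at one moment without being able to recognize that chain later.
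A similar phenomenon underlies the incompleteness results of \cite{FD14}.

\begin{prop}\label{propIncGL}
If $\LH={\sf GL}$ and $\LV$ is not Noetherian, then $\comm\neq\prodl$.
\end{prop}

\begin{proof}
Let $\varphi$ be the conjunction of $p\wedge q_0$ and, for $e\in\{0,1\}$,
\[\vb^+(q_e\to\vd q_{1-e}\wedge\hb q_e),\qquad
\hb^+\vb^+\big(p\wedge q_e\wedge\vd q_{1-e}\to\hd\vb(q_{1-e}\to p)\big).\]
Suppose that $(t_0,x_0)\models\varphi$.
Then $D_{t_0}$ contains a vertical chain $x_0,x_1,\dots$ in which $x_k$ satisfies $q_{k\bmod2}$ at $t_0$ and at all later moments.
Using the last conjunct repeatedly, we find $t_0\mathrel Rt_1\mathrel R\cdots$ with $(t_k,x_k)\models p$.
So $\varphi$ is unsatisfiable when time is a $\sf GL$-frame.

Let $I$ be a nonprincipal ultraproduct of the finite orders $\{0,\dots,m\}$ with predicates for `even' and `odd'.
It has $\omega$ as an initial segment.
Let time consist of a moment $*$ followed by $(I,<)$.
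The vertical frame is $(\omega,\leq)$ at $*$ and $(I,\leq)$ afterwards, so this is a $({\sf K4},\LV)$-frame.
Interpret $q_0$ as `even' and $q_1$ as `odd'.
Let $p$ hold at $(t,u)$ if $t=*$ or $t\leq u$, and other variables nowhere.
Then $(*,0)\models\varphi$, since in the last conjunct the next moment always serves as a witness.

For each $\psi$ and $u$, the set $\{t\in I\mid(t,u)\models\psi\}$ is first-order definable in $I$ with parameter $u$.
By \L o\'s's theorem it is empty or has a greatest member.
Hence all instances of the horizontal L\"ob axiom are true everywhere, and $\neg\varphi\notin\comm$.
\end{proof}

Together with Theorem~\ref{theoComplete}, these propositions answer the question about commutators.

\begin{theorem}\label{theoComm}
$\comm=\prodl$ if and only if $\LH\in\{{\sf K4},{\sf S4}\}$, or $\LH={\sf GL}$ and $\LV$ is Noetherian.
\end{theorem}

\section{Products with no calculus}

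In this section $\LH$ is linear and exactly one component is Noetherian.
We speak of \define{Case H} or \define{Case V} according to which one it is.

A \define{program} is a finite set of instructions $(l,\mathrm{op},l')$, where $l$ and $l'$ are locations and $\mathrm{op}$ is $\inc_i$, $\dec_i$ or $\zero_i$.
In a \define{run}, these respectively increment counter $i$, decrement it when it is positive, and test that it is zero.
Let $M$ be a program over counters $1$ and $2$ with distinct locations $l_{\rm in}$ and $l_{\rm out}$, and with no instruction leaving $l_{\rm out}$.
Say that $M$ \define{halts} if it has a run from $(l_{\rm in},0,0)$ to $(l_{\rm out},0,0)$.
The set of $M$ that do not halt is not recursively enumerable \cite{Minsky}.
We will compute a formula $\varphi_M$ that is satisfiable if and only if $M$ halts.

The \define{main program} uses a third counter as a budget.
It keeps the zero tests of $M$.
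It replaces each $\inc_i$ of $M$ by $\dec_3$ followed by $\inc_i$, and each $\dec_i$ by $\dec_i$ followed by $\inc_3$, each time through a new \define{auxiliary} location.
With three more locations $k_0,k_1,k_2$, it also has the \define{restart} instructions
\[\delta_0=(l_{\rm out},\zero_1,k_0),\qquad\delta_1=(k_0,\zero_2,l_{\rm in}),\]
and the \define{exit} instructions
\[(l_{\rm out},\zero_1,k_1),\qquad(k_1,\dec_3,k_1),\qquad\varepsilon=(k_1,\zero_3,k_2).\]
The \define{warm-up program} has four further locations, of which $g_1$ and $g_3$ are auxiliary:
\[\begin{array}{lll}
(g_0,\dec_1,g_1),&(g_1,\inc_2,g_0),&(g_0,\zero_1,g_3),\\
(g_2,\dec_2,g_3),&(g_3,\inc_1,g_2),&(g_2,\zero_2,g_1).
\end{array}\]
It moves a growing number back and forth between counters $1$ and $2$.

A \define{mode} is a triple $\lambda=(\delta,\pi,j)$.
Here $\delta$ is an instruction of one of the two programs, $\pi\in\{0,1\}^3$ records the parities of the counters before $\delta$ is executed, and $j\in\mathbb Z/3\mathbb Z$.
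The mode is \define{final} if $\delta=\varepsilon$.
Write $\lambda\rightsquigarrow(\delta',\pi',j+1)$ if $\delta'$ starts where $\delta$ ends and $\pi'$ is $\pi$ updated by $\delta$; that is, bit $i$ is flipped exactly when the operation is $\inc_i$ or $\dec_i$.

We use variables $s_\lambda$ for modes $\lambda$, $m_{\lambda\mu}$ for $\lambda\rightsquigarrow\mu$, and $d_{i,e}$ and $r_e$ for $i\in\{1,2,3\}$ and $e\in\{0,1\}$.
Abbreviate $a_{i,e}=\hd^+d_{i,e}$ and $b_e=\hd^+r_e$.
Informally, an element satisfying $a_{i,e}$ is a unit of counter $i$ at a height of parity $e$, and $d_{i,e}$ marks the moment of its removal.
Let $\Theta$ be the conjunction of all the formulas below, where $\lambda=(\delta,\pi,j)$.
\begin{enumerate}[label=(C\arabic*)]
\item $\neg(s_\lambda\wedge s_\mu)$ for $\lambda\neq\mu$.
\item $s_\lambda\to\bigvee_{\lambda\rightsquigarrow\mu}\vd^+\hd^+m_{\lambda\mu}$ if $\lambda$ is not final, and $s_\lambda\to\hb s_\lambda$ if it is.
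\item $\vd^+\hd^+m_{\lambda\mu}\to s_\lambda\vee s_\mu$, and $\vd^+m_{\lambda\mu}\to s_\mu$.
\item $\hd^+\bigvee\{s_\nu\mid\nu\text{ final}\}$, and $\vb^+\big(m_{\lambda\mu}\to\bigvee_{\mu\rightsquigarrow\nu}\vd\hd^+m_{\mu\nu}\big)$ for non-final modes $\mu$ of the main program.
\item $s_\lambda\to\vb^+(a_{i,1-\pi_i}\to\vd a_{i,\pi_i})$, and also $s_\lambda\to\vd^+a_{i,1}$ if $\pi_i=1$.
\item $s_\lambda\to\vb^+\neg a_{i,1}$ if the operation of $\delta$ is $\zero_i$.
\item $\vd^+d_{i,e}\to\bigvee\{s_\lambda\mid\delta\text{ has operation }\dec_i\text{ and }\pi_i=e\}$, and\\ $\vb^+(d_{i,e}\to\neg\vd a_{i,1-e})$.
\item $\vd^+r_e\to\bigvee\{s_\lambda\mid\delta=\delta_e\}$.
\end{enumerate}
In Case H, let $\varphi_M$ be the conjunction of $\hb^+\Theta$ with
\begin{equation}\label{eqH}
\vd^+b_0,\qquad\vb^+(b_e\to\vd b_{1-e}),\qquad\hb^+\vb^+(r_e\to\neg\vd b_{1-e})
\end{equation}
for both $e$.
In Case V, let it be the conjunction of $\hb^+\Theta$ with
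\begin{equation}\label{eqV}
s_{\lambda_*},\qquad\hb^+\big(s_\lambda\to\vb^+(a_{i,e}\to b_e)\big),\qquad\hb^+\vb^+(b_e\to\neg\vd r_{1-e})
\end{equation}
for all $i$, $e$ and warm-up modes $\lambda$, where $\lambda_*=((g_0,\zero_1,g_3),(0,0,0),0)$.

\begin{lem}\label{lemHaltSat}
If $M$ halts, then $\varphi_M$ is satisfiable on an $(\LH,\LV)$-frame.
\end{lem}

\begin{proof}
With a large enough budget, the main program has a run indexed by the negative integers which has simulated $M$ and restarted infinitely often, and which finally exits and ends with $\varepsilon$.
Its counters are bounded.
Time consists of the positions of this run, preceded in Case H by one extra moment, and in Case V by the $\omega$ positions of the warm-up run from $g_0$ with empty counters.
In the warm-up run each counter is zero infinitely often.

For a position $t$, let $c_i(t)$ be the value of counter $i$ before the instruction at $t$.
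Let $\lambda(t)$ consist of that instruction, the parities of the $c_i(t)$, and the index of $t$ modulo $3$.
The elements are as follows, and variables are true only where stated.
\begin{itemize}
\item An element $o$, always present, satisfies $s_{\lambda(t)}$ at each position $t$.
\item For each position $t$ but the last, a \emph{control element} $y_t$ is present from $t$ on. It satisfies $m_{\lambda(t)\lambda(t+1)}$ at $t+1$.
\item For each $i$, each $h\geq1$, and each maximal interval $J$ within one run on which $c_i\geq h$, a \emph{unit} of height $h$ is present during and after $J$. Its colour is $h\bmod 2$. It satisfies $d_{i,h\bmod2}$ at the last position of $J$.
\item In Case H, elements $z_0,z_1,\dots$ are always present, and $z_k$ has colour $k\bmod2$.
\end{itemize}
We order the elements linearly by stacking the following blocks above $o$.
The control elements of the main run are ordered by time, and those of the warm-up run by reversed time; both blocks have type $\omega^*$.
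The units of the main run are ordered by height, and those of equal height are arranged in a finite chain or in type $\omega^*$.
This block is Noetherian because heights are bounded.

In Case H the last block is $z_0<z_1<\cdots$.
In Case V it consists of the warm-up units.
Group these by their counter $i$ and by the maximal interval with $c_i\geq1$ that contains their own interval.
Each group is finite.
Order each group by height, breaking ties arbitrarily, and arrange the groups in type $\omega^*$.
The block then has type $\omega^*$, and we list it as $z_0>z_1>\cdots$.
In both cases, choose positions $u_0>u_1>\cdots$ of the main run such that $u_k$ carries $\delta_e$, where $e$ is the colour of $z_k$, and make $r_e$ true at $(u_k,z_k)$.

After taking reflexive closures as required, we have an $(\LH,\LV)$-frame: time is Noetherian in Case H, and the vertical order is Noetherian in Case V.
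The element $y_t$ satisfies $\hd^+m_{\lambda(t)\lambda(t+1)}$ exactly at $t$ and $t+1$, which gives (C1)--(C4).
At a position $t$, the elements satisfying $a_{i,0}$ or $a_{i,1}$ are one unit for each height $1,\dots,c_i(t)$, ordered by height, and each satisfies only the formula of its own colour.
A unit satisfies $d_{i,e}$ only when it is the highest of these and the operation is $\dec_i$.
This gives (C5)--(C7), and (C8) holds by the choice of the $u_k$.
Finally, $z_k$ satisfies the $b_e$ of its colour exactly while it is present and $u_k$ has not passed, which gives \eqref{eqH} or \eqref{eqV}.
So $\varphi_M$ holds of $o$ at the least moment.
\end{proof}

For the converse, suppose that $(t_0,o)\models\varphi_M$ on an $(\LH,\LV)$-frame.
Passing to the generated submodel, we may assume that the reflexive closure $\leq$ of $R$ is a total preorder with $t_0$ least, and that $\vd^+$ at $(t,o)$ ranges over all of $D_t$.
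Write $S$ for the union of the relations $S_t$.
A moment $t$ \define{has mode} $\lambda$ if $(t,o)\models s_\lambda$.

\begin{lem}\label{lemPhase}
Let $t$ have mode $\lambda$, let $y\in D_t$ and $t\leq t'$, and suppose $(t',y)\models m_{\lambda\mu}$.
Then $t'$ has mode $\mu$, and each $u\in[t,t']$ has mode $\lambda$ or $\mu$.
If such a $u$ has mode $\mu$, then so does every moment of $[u,t']$.
\end{lem}

\begin{proof}
The first two claims follow from (C3).
Let $u\in[t,t']$ have mode $\mu$.
If $\mu$ is final, use (C2).
Otherwise (C2) and (C3) give $u'\geq u$ of some mode $\nu$ with $\mu\rightsquigarrow\nu$, such that only $\mu$ and $\nu$ occur in $[u,u']$.
The modes $\lambda,\mu,\nu$ differ in their last coordinates.
So $u'$ lies after $t'$, and only $\mu$ can occur in $[u,t']$.
\end{proof}

A \define{phase} is a maximal convex set of moments having the same mode.
By Lemma~\ref{lemPhase} and (C2), if $t$ has a mode and $t\leq u\leq t$, then $u$ has the same mode.
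So each moment with a mode lies in a unique phase.
They also show that each non-final phase $F$ has a \define{next} phase $F'$, with no moment in between, and that $F'$ contains every $t'$ obtained from $t\in F$ as in the lemma.
A final phase contains all moments after any of its members.

An \define{$i$-chain} of length $n\geq0$ at $t$ is a sequence $x_1\mathrel S\cdots\mathrel Sx_n$ in $D_t$ with $(t,x_k)\models a_{i,k\bmod2}$ for all $k$.
For a phase $F$ of mode $(\delta,\pi,j)$, let $v_i(F)\in\mathbb N\cup\{\infty\}$ be the supremum of the lengths $n\equiv\pi_i\pmod 2$ of $i$-chains at moments of $F$.
There is such a length by (C5).

\begin{lem}\label{lemCount}
If the operation of $F$ is $\zero_i$, then $v_i(F)=0$.
If $F$ is not final, then $v_i(F')\geq v_i(F)+\eta$, where $\eta$ is $1$ if the operation is $\inc_i$, $-1$ if it is $\dec_i$, and $0$ otherwise.
\end{lem}

\begin{proof}
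The first claim follows from (C6).
For the second, take an $i$-chain $x_1,\dots,x_n$ at $t\in F$ with $n\equiv\pi_i\pmod2$.
We must show $v_i(F')\geq n+\eta$, and may assume $n+\eta\geq0$.
Choose $u_k\geq t$ with $(u_k,x_k)\models d_{i,k\bmod2}$.

Suppose that $u_k\in F$.
By (C7), the operation is $\dec_i$ and $k\equiv n\pmod2$.
If $k<n$, it follows that $u_{k+1}$ lies after $F$.
Then $x_{k+1}$ satisfies $a_{i,(k+1)\bmod2}$ at $u_k$, contrary to the second part of (C7).
So $k=n$.

Put $n'=n-1$ if $\eta=-1$, and $n'=n$ otherwise.
We have shown that $u_1,\dots,u_{n'}$ lie after $F$.
The earliest among these moments and an arbitrary moment of $F'$ belongs to $F'$, and there $x_1,\dots,x_{n'}$ is still an $i$-chain.
If $\eta=1$, then (C5) lengthens it by one.
In all cases we get length $n+\eta$, which has the parity recorded in $F'$.
\end{proof}

The \define{weight} of a phase $F$ is $v_1(F)+v_2(F)+v_3(F)$, plus $1$ if its instruction starts at an auxiliary location.
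By Lemma~\ref{lemCount}, the weight of $F'$ is at least that of $F$ unless $F$ carries an exit instruction.

\begin{lem}\label{lemFinite}
From any phase of the main program, the final phase is reached after finitely many steps.
\end{lem}

\begin{proof}
In Case H this holds because time is Noetherian.
In Case V, suppose that $F_0,F_1,\dots$ are infinitely many consecutive main phases, of modes $\lambda_0,\lambda_1,\dots$.
Take $u_0\in F_0$.
Using (C2) once and then (C4) repeatedly, together with Lemma~\ref{lemPhase}, we find $u_k\in F_k$ and $y_k\in D_{u_k}$ such that
\[(u_{k+1},y_k)\models m_{\lambda_k\lambda_{k+1}}\qquad\text{and}\qquad y_k\mathrel Sy_{k+1}.\]
If $y_k=y_{k+1}$, this element satisfies $\hd^+m_{\lambda_{k+1}\lambda_{k+2}}$ at $u_k$, contrary to (C3).
By (C4) there is a moment with a final mode, and it lies after all the $F_k$.
Its vertical frame contains all the $y_k$ and so is not Noetherian, a contradiction.
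\end{proof}

\begin{lem}\label{lemInfinite}
Infinitely many phases carry $\delta_0$.
\end{lem}

\begin{proof}
We claim that for each $n$ there are a moment $t$ and $x_1\mathrel S\cdots\mathrel Sx_n$ in $D_t$ that alternately satisfy $b_0$ and $b_1$ at $t$, starting with either one.
In Case H this follows from \eqref{eqH}, with $t=t_0$.

In Case V, the moment $t_0$ begins an infinite sequence of consecutive warm-up phases.
If infinitely many of them carry zero tests, the quantity $v_1+v_2$, plus $1$ at auxiliary locations, is unbounded: it never decreases, and each such test raises it unless it is already infinite.
Otherwise the sequence eventually stays in one of the two loops, where some counter is incremented infinitely often and never decremented.
Either way there are arbitrarily long $i$-chains at warm-up moments, and \eqref{eqV} gives the claim.

For each $k$, where $x_k$ satisfies $b_e$ in this alternation, choose $u_k\geq t$ at which $x_k$ satisfies $r_e$.
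In Case H, $u_k\leq u_{k+1}$ would contradict the last formula of \eqref{eqH} at $(u_k,x_k)$.
In Case V, $u_{k+1}\leq u_k$ would contradict the last formula of \eqref{eqV} at $(u_{k+1},x_k)$.
So $u_1,\dots,u_n$ is strictly monotone.
By (C8) these moments alternately carry $\delta_0$ and $\delta_1$, and hence lie in $n$ distinct phases.
\end{proof}

\begin{theorem}\label{theoNotRE}
If $\LH$ is linear and exactly one of $\LH$ and $\LV$ is Noetherian, then $\prodl$ is not recursively enumerable.
\end{theorem}

\begin{proof}
We show that $M$ halts if $\varphi_M$ is satisfiable.
Each phase is next after at most one phase.
So by Lemmas~\ref{lemFinite} and~\ref{lemInfinite}, the main phases form a sequence $\dots,F_2,F_1,F_0$ in which $F_0$ is final, $F_k$ is next after $F_{k+1}$, and $\delta_0$ occurs infinitely often.
Each $\delta_0$ is followed by $\delta_1$.

Let $k$ be large.
Then $F_k$ carries no exit instruction, since no restart can come after one.
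Moreover each counter is tested for zero after $F_k$, by $\delta_0$, $\delta_1$ or $\varepsilon$.
By Lemma~\ref{lemCount} an infinite value stays infinite, so $F_k$ has finite weight.

The weights of the $F_k$ thus eventually form a non-increasing sequence of natural numbers as $k$ grows, and are constant from some point on.
From that point on, all the inequalities of Lemma~\ref{lemCount} are equalities, so the values $v_i$ describe a genuine run of the main program.
Between two consecutive restarts, that run simulates a run of $M$ from $(l_{\rm in},0,0)$ to $(l_{\rm out},0,0)$.
Hence $M$ halts.

With Lemma~\ref{lemHaltSat}, we conclude that $\neg\varphi_M\in\prodl$ if and only if $M$ does not halt.
\end{proof}

\begin{corollary}
For linear $\LH$, the logic $\prodl$ is recursively axiomatizable if and only if both or neither of $\LH$ and $\LV$ are Noetherian.
In that case it equals $\calc$.
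\end{corollary}

\begin{proof}
The axioms of $\calc$ are given effectively, so this follows from Theorems~\ref{theoComplete} and~\ref{theoNotRE}.
\end{proof}

\section{Concluding remarks}

We have determined which of the 64 standard expanding commutators are complete, and settled the axiomatization problem whenever time is linear or the vertical logic is Noetherian.
Characteristic formulas played two roles: they supplied the invariant in Proposition~\ref{propInduction}, and they dictated the shape of the axioms that the commutator lacks.

Two questions remain open.
The first concerns the eight products with $\LH\in\{{\sf GL},{\sf Grz}\}$ and $\LV$ not Noetherian.
Proposition~\ref{propIncGL} suggests that a calculus for them has to keep track of infinite vertical chains, which our characteristic formulas cannot do.
It may help to enrich the language, as is done with co-implication in \cite{ADFM} and with the tangled modality in \cite{FD12}.
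The second question is whether the schemes \First{} and \Last{} can, for some pairs, be replaced by finitely many axioms.

\end{document}
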